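\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\title[A short proof of the weak Kazhdan-Lusztig correspondence]{A short proof of the weak Kazhdan-Lusztig correspondence for affine $\mathfrak{sl}_2$ at admissible levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 17B67, 17B69, 17B37, 18M15}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
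\newcommand{\ghat}{\widehat{\mathfrak{g}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tens}{\boxtimes}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\KL}{KL^k(\fsl_2)}
\newcommand{\KLs}{KL_k(\fsl_2)}
\newcommand{\Cz}{\cC(\zeta,\fsl_2)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
McRae and Yang proved that in the Kazhdan-Lusztig category $KL^k(\mathfrak{sl}_2)$ at an admissible level $k$, the rigid objects are the projective objects, that they form a monoidal category equivalent to the tilting modules for quantum $\mathfrak{sl}_2$ at $\zeta=e^{\pi i/(k+2)}$, and that this equivalence extends to an exact essentially surjective tensor functor from $KL^k(\mathfrak{sl}_2)$ to the quantum group category. We give a short proof that treats all admissible levels at once and solves no differential equation. Rigidity comes from the hexagon axiom, the equivalence from counting vectors of conformal weight zero, and exactness from an adjunction formula. The structure of the projective covers is then a consequence of the equivalence.
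\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\fg$ be a simple Lie algebra with dual Coxeter number $h^\vee$, and let $KL^k(\fg)$ be the category of finite-length grading-restricted generalized modules for the universal affine vertex operator algebra $V^k(\fg)$. For $\fg$ simply laced and most $k$ with $k+h^\vee\notin\QQ_{\geq 0}$, Kazhdan and Lusztig \cite{KL} identified $KL^k(\fg)$, as a braided tensor category, with the finite-dimensional weight modules for a quantum group. When $k+h^\vee$ is a positive rational number, the unit object $V^k(\fg)$ is usually not simple, and then no such equivalence can exist.

McRae and Yang \cite{MY} found the correct replacement for $\fg=\fsl_2$ at the admissible levels. The purpose of this paper is to give a simpler proof of their theorem. Throughout, we fix
\begin{equation*}
k=-2+\kappa,\qquad \kappa=p/q,\qquad \zeta=e^{\pi i q/p},
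\end{equation*}
where $p\geq 2$ and $q\geq 1$ are relatively prime integers. A \textit{tensor category} is a $\CC$-linear abelian monoidal category with bilinear tensor product, and it need not be rigid.

\subsection{Main results on \texorpdfstring{$\KL$}{KLk(sl2)}}

For $r\geq 1$, let $\cV_r$ be the generalized Verma module induced from the $r$-dimensional simple $\fsl_2$-module, and let $\cL_r$ be its simple quotient. The tensor product $\tens$ of Huang-Lepowsky-Zhang \cite{HLZ} makes $\KL$ a braided tensor category with unit $\cV_1=V^k(\fsl_2)$ (Theorem \ref{thm:btc}). Let $\cP^k$ be its full subcategory of projective objects, and let $\KLs$ be its full subcategory of modules for the simple vertex operator algebra $L_k(\fsl_2)=\cL_1$. On the quantum side, $\Cz$ is the category of finite-dimensional weight modules for Lusztig's quantum $\fsl_2$ at $\zeta$, and $\cT_\zeta$ is its subcategory of tilting modules.

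The following statements are due to McRae and Yang. Our contribution is the proof.

\begin{thm}[Theorems \ref{thm:rigid}, \ref{thm:equiv}, \ref{thm:univ}, \ref{thm:weakKL}]\label{thm:main}
At every admissible level $k$:
\begin{enumerate}
\item The module $\cV_2$ is rigid and self-dual, and its intrinsic dimension (evaluation composed with coevaluation) is $-\zeta-\zeta^{-1}$.

\item The category $\KL$ has enough projectives, and its rigid objects are exactly its projective objects. There is a monoidal equivalence $\cG:\cT_\zeta\rightarrow\cP^k$ taking the standard two-dimensional module to $\cV_2$.

\item Let $Y$ be a rigid self-dual object of intrinsic dimension $-\zeta-\zeta^{-1}$ in a tensor category $\cC$ with right exact tensor product. Up to natural isomorphism, exactly one right exact tensor functor $\KL\rightarrow\cC$ takes $\cV_2$, with its evaluation and coevaluation, to $Y$ with its evaluation and coevaluation.

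\item The inverse of $\cG$ extends uniquely to an exact tensor functor $\cF:\KL\rightarrow\Cz$. This functor is essentially surjective, but neither full nor faithful. It annihilates exactly the objects of $\KLs$, and exactly the morphisms with image in $\KLs$.
\end{enumerate}
\end{thm}

Part (4) is the \textit{weak Kazhdan-Lusztig correspondence}. We also recover the description of the projective covers in \cite{MY}.

\begin{thm}[Theorem \ref{thm:Pr}, Corollary \ref{cor:split}, Theorem \ref{thm:log}]\label{thm:intro_Pr}
Let $\cP_r$ be the projective cover of $\cL_r$.
\begin{enumerate}
\item If $r<p$ or $p\mid r$, then $\cP_r\cong\cV_r$.

\item If $n\geq 1$ and $1\leq j\leq p-1$, then $\cP_{np+j}$ is a non-split extension with submodule $\cV_{np-j}$ and quotient $\cV_{np+j}$. It is self-contragredient, $L(0)$ is not semisimple on it, and its Loewy diagram is the diamond with layers
\begin{equation}\label{eqn:loewy}
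\cL_{np+j},\qquad \cL_{np-j}\oplus\cL_{(n+2)p-j},\qquad \cL_{np+j}.
\end{equation}

\item For $r\geq 2$, the module $\cV_2\tens\cV_r$ is an extension with submodule $\cV_{r-1}$ and quotient $\cV_{r+1}$. It is split if $p\nmid r$ and isomorphic to $\cP_{r+1}$ if $p\mid r$.
\end{enumerate}
\end{thm}

\subsection{The method and its relation to earlier work}

Apart from textbook material, we quote three things, all of which are also quoted in \cite{MY}: Malikov's description of Verma modules \cite{Ma}, the tensor product theory of \cite{HLZ} with the existence criterion of \cite{CY}, and standard facts about $\cT_\zeta$. They are stated in Sections \ref{subsec:verma}, \ref{subsec:btc}, and \ref{subsec:tilting}. No result of \cite{MY} is assumed. The proof in \cite{MY} has three long steps, and we replace each of them.

First, McRae and Yang prove that $\cV_2$ is rigid by solving Knizhnik-Zamolodchikov equations with hypergeometric functions and computing connection coefficients. The case $p=2$, where logarithmic solutions appear, needs its own argument. We instead \textit{define} the evaluation from the braiding. The self-braiding of $\cV_2$ acts on $(\cV_2\tens\cV_2)/\cV_1\cong\cV_3$ by a scalar $\alpha$, so subtracting $\alpha$ leaves a map $\cV_2\tens\cV_2\rightarrow\cV_1$. The hexagon axiom then forces both rigidity identities and determines the intrinsic dimension.

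Second, they construct the modules $\cP_r$ recursively, find their Loewy diagrams and tensor products, and compare morphisms between indecomposable objects on the two sides. We work with the tensor powers of $\cV_2$ and prove the equivalence without decomposing them. By duality, full faithfulness is a statement about the weight-zero subspace of $\cV_2^{\tens n}$, and we show that the crossingless matchings are a basis of this space.

Third, they prove exactness of $\cF$ by Grothendieck-Verdier duality, after computing $\cF$ on every simple module. We observe that $\Hom(T,\cF(W))\cong\Hom(\cG(T),W)$ whenever $T$ is projective in $\Cz$. This gives exactness at once. It also identifies the kernel of $\cF$ without the classification of $L_k(\fsl_2)$-modules in \cite{AM}.

Several ideas come from elsewhere. The calculation in Lemma \ref{lem:skein} is Kauffman's verification of his bracket relation \cite{Ka}, with the two rigidity compositions treated as unknowns. In \cite[Lemma 6.1]{GN} and in \cite{MY} it is used in the other direction, to find the braiding once rigidity is known. Recognizing a category from the braiding on one generator goes back to Kazhdan and Wenzl \cite{KW}. That a braiding can force rigidity is the idea of Etingof and Penneys \cite{EP}, which is the closest precedent for Section \ref{sec:rigidity}. Their theorem concerns non-negligible objects, so it does not apply to $\cV_2$ when $p=2$, and its extension to negligible objects in \cite{Mc} assumes a simple unit object. Lemma \ref{lem:intw} and Proposition \ref{prop:free} are essentially known \cite{TK, FB, Zh, KL, FM}; we prove them in the form needed at positive level. Finally, we keep the short arguments of \cite{MY} for the existence of the tensor structure, the projectivity of rigid objects, the passage from $\cP^k$ to the universal property, and essential surjectivity. The proof of Theorem \ref{thm:log} is a condensed form of theirs.

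We do not revisit the classification of braidings or the further applications given in \cite{MY}. For later work on the Virasoro functors constructed there see \cite{Xu}, and for the semisimple categories $KL_k(\fg)$ in higher rank see \cite{LW}.

\subsection{Outline}

Section \ref{sec:tens} sets up the tensor category $\KL$ and computes tensor products with generalized Verma modules. Section \ref{sec:rigidity} proves that $\cV_2$ is rigid. Section \ref{sec:proj} proves the equivalence $\cT_\zeta\cong\cP^k$ and deduces Theorem \ref{thm:intro_Pr}. Section \ref{sec:univ} contains the universal property and the weak Kazhdan-Lusztig correspondence.

\section{Tensor category structure on \texorpdfstring{$\KL$}{KLk(sl2)}}\label{sec:tens}

In this section we do all the work that involves vertex operators. Its main result is Proposition \ref{prop:free}. Everything here is also valid for $p=1$.

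\subsection{Generalized Verma modules}\label{subsec:verma}

From now on $\fg=\fsl_2$. Let $\ghat=\fg\otimes\CC[t^{\pm1}]\oplus\CC\mathbf{k}$ be the affine Lie algebra, write $a(n)$ for the action of $a\otimes t^n$, and set $\ghat_\pm=\fg\otimes t^{\pm1}\CC[t^{\pm 1}]$. We grade the enveloping algebras $U^\pm=U(\ghat_\pm)=\bigoplus_{n\geq 0}U_n^\pm$ by giving $a(\pm n)$ degree $n$. A $\ghat$-module is \textit{smooth} if each vector is killed by $a(n)$ for all $a\in\fg$ and all large $n$. Smooth modules of level $k$ are the same as weak $V^k(\fsl_2)$-modules \cite[Section 6.2]{LL}. On such a module,
\begin{equation}\label{eqn:sugawara}
L(0)=\frac{\Omega}{2\kappa}+\frac{1}{\kappa}\sum_{n\geq 1}\sum_{a} a(-n)a(n),\qquad [L(0),a(n)]=-n\,a(n),
\end{equation}
where the inner sum is over an orthonormal basis of $\fg$ for the trace form and $\Omega=\sum_a a(0)^2$. A \textit{grading-restricted generalized module} is a smooth module $W=\bigoplus_{h\in\CC} W_{[h]}$ whose generalized $L(0)$-eigenspaces $W_{[h]}$ are finite dimensional and satisfy $W_{[h-n]}=0$ for large $n\in\ZZ$. Its contragredient is $W'=\bigoplus_h W_{[h]}^*$, with action
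\begin{equation}\label{eqn:contra}
\langle a(n)w',w\rangle=-\langle w',a(-n)w\rangle,
\end{equation}
and its completion is $\overline{W}=\prod_h W_{[h]}=(W')^*$.

For a finite-dimensional $\fg$-module $M$, let $\cV_M\cong U^-\otimes M$ be the level-$k$ module induced from $M$, with $\ghat_+$ acting on $M$ by zero. If $M=M_r$ is simple of dimension $r$, then $\cV_M=\cV_r$. This module has only scalar endomorphisms, and its lowest conformal weight is
\begin{equation*}
h_r=\frac{r^2-1}{4\kappa}.
\end{equation*}
Since $\kappa>0$, we have $0=h_1<h_2<\cdots$. The simple objects of $\KL$ are the modules $\cL_r\cong\cL_r'$ \cite[Theorem 6.2.23]{LL}.

For $s\in\ZZ$, let $\Delta_s$ be the Verma module of level $k$ whose highest weight for $\fg$ is $s-1$, so that $\cV_r=\Delta_r/\Delta_{-r}$. Let $r_0<r_1<\cdots$ be the positive members of an orbit in $\ZZ$ of the group generated by $s\mapsto -s$ and $s\mapsto 2p-s$. Malikov \cite[Theorem A(1), Corollary 2.1, Lemma 4.1]{Ma} proved that every submodule of $\Delta_{\pm r_\ell}$ is a sum of Verma submodules, and that these are as follows. If $p\mid r_0$, they form a chain $\Delta_{r_0}\supset\Delta_{-r_0}\supset\Delta_{r_1}\supset\Delta_{-r_1}\supset\cdots$. Otherwise they form layers
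\begin{equation*}
\lbrace\Delta_{r_0}\rbrace,\quad\lbrace\Delta_{-r_0},\Delta_{r_1}\rbrace,\quad\lbrace\Delta_{-r_1},\Delta_{r_2}\rbrace,\quad\ldots,
\end{equation*}
and the proper Verma submodules of each module are those in later layers. Dividing $\Delta_{r_\ell}$ by $\Delta_{-r_\ell}$, we see that $\cV_r$ is simple if $p\mid r$, and that otherwise the maximal submodule of $\cV_{r_\ell}$ is $\cL_{r_{\ell+1}}$. That is, for $n\geq 0$ and $1\leq j\leq p-1$ there is an exact sequence
\begin{equation}\label{eqn:length2}
0\longrightarrow\cL_{(n+2)p-j}\longrightarrow\cV_{np+j}\longrightarrow\cL_{np+j}\longrightarrow 0.
\end{equation}

\subsection{Tensor category structure}\label{subsec:btc}

For a grading-restricted generalized module $W$, set
\begin{equation*}
H(W)=W/\ghat_-W.
\end{equation*}
This is a $\fg$-module, and $W$ is $C_1$-cofinite exactly when $\dim H(W)<\infty$. By \cite[Theorem 3.3.4]{CY}, if the $C_1$-cofinite grading-restricted generalized modules for a vertex operator algebra are the same as the finite-length ones, then they carry the braided tensor category structure of \cite{HLZ}.

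\begin{thm}\label{thm:btc}
A grading-restricted generalized module $W$ lies in $\KL$ if and only if $\dim H(W)<\infty$. Hence $\KL$ is a braided tensor category with unit $\cV_1$.
\end{thm}
\begin{proof}
The functor $H$ is right exact and $H(\cL_r)=M_r$, so it is finite dimensional on modules of finite length. For the converse, let $W\neq 0$ and choose $h$ with $W_{[h]}\neq 0$ and $W_{[h-n]}=0$ for all $n\geq 1$. A simple $\fg$-submodule $M_r\subseteq W_{[h]}$ injects into $H(W)$ and generates a quotient of $\cV_r$, which has finite length. Dividing by this submodule lowers $\dim H(W)$, so induction applies.
\end{proof}

We use the following features of this structure. The module $W_1\tens W_2$ represents the functor sending $N$ to the space of intertwining operators of type $\binom{N}{W_1\,W_2}$, or equivalently to the space of $P(1)$-intertwining maps $W_1\otimes W_2\rightarrow\overline{N}$, and $\tens$ is right exact in each variable \cite[Part III, Propositions 4.8 and 4.26]{HLZ}. The unit isomorphism $\cV_1\tens W\rightarrow W$ corresponds to the vertex operator $Y_W$. The braiding $\cR$ and the natural automorphism $\theta=e^{2\pi iL(0)}$ satisfy the balancing equation
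\begin{equation}\label{eqn:balancing}
\theta_{W_1\tens W_2}=\cR_{W_2,W_1}\circ\cR_{W_1,W_2}\circ(\theta_{W_1}\tens\theta_{W_2}).
\end{equation}
We suppress associativity and unit isomorphisms, as the coherence theorem permits.

\subsection{Tensor products with generalized Verma modules}

Let $W$ be in $\KL$, and choose a graded $\fg$-submodule $W_0$ complementary to $\ghat_-W$. By induction on conformal weight, the map $U^-\otimes W_0\rightarrow W$ is surjective. We call $W$ \textit{free} if it is bijective. By \eqref{eqn:sugawara}, $L(0)$ acts on $H(W)$ as $\Omega/2\kappa$, so each copy of $M_r$ in $W_0$ has conformal weight $h_r$. Thus
\begin{equation*}
\dim W_{[h]}\leq\dim(\cV_{H(W)})_{[h]},
\end{equation*}
with equality for all $h$ exactly when $W$ is free. In particular, freeness does not depend on $W_0$, and it passes to direct summands.

\begin{lem}\label{lem:free}
Let $W$ be free. If $H(W)\cong M_r$, then $W\cong\cV_r$. If $H(W)\cong M_s\oplus M_r$ with $s<r$, then $W_{[h_s]}\cong M_s$ generates a submodule isomorphic to $\cV_s$, with quotient $\cV_r$.
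\end{lem}
\begin{proof}
The smallest summand of $W_0$ is the lowest conformal weight space of $W$, so $\ghat_+$ kills it. By freeness it generates a generalized Verma module, and the quotient is free on the remaining summand, if there is one.
\end{proof}

For a finite-dimensional $\fg$-module $M$, let $M(1)$ be the level-zero $\ghat$-module on which every $a(n)$ acts as $a$. The next lemma says that an intertwining map out of $\cV_M$ is the same as a primary field; compare \cite{TK}, \cite[Chapter 9]{FB}, and \cite{Zh}.

\begin{lem}\label{lem:intw}
For $W$ and $N$ in $\KL$, there is an isomorphism, natural in $N$,
\begin{equation*}
\Hom(\cV_M\tens W,N)\cong\Hom_{\ghat}(M(1)\otimes W,\overline{N}).
\end{equation*}
\end{lem}
\begin{proof}
Set $A=N'\otimes\cV_M\otimes W$ and $\cO=\CC[t^{\pm1},(t-1)^{-1}]$, and let $y,z$ range over $\lbrace 0,1,\infty\rbrace$. For $v\in V^k(\fsl_2)$, let $Y_0(v,t)$, $Y_1(v,t)$, $Y_\infty(v,t)$ be $Y_W(v,t)$, $Y_{\cV_M}(v,t-1)$, and the transpose of $Y_N(v,t)$, each acting on its own factor of $A$. For $w\in A$, the expression $Y_z(v,t)w$ is a Laurent series in the local coordinate at $z$. A $P(1)$-intertwining map is a functional $\varphi\in A^*$ that satisfies the Jacobi identity
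\begin{equation}\tag{$J_v$}
\sum_z\Res_{t=z}f(t)\,\varphi(Y_z(v,t)w)\,dt=0\qquad(f\in\cO,\ w\in A)
\end{equation}
for every $v$. By the residue theorem and its converse, $(J_v)$ says that for each $w$, the three series $\varphi(Y_z(v,t)w)$ are the expansions of a single element of $\cO$.

It is enough to impose this condition on the currents $a_z(t)=Y_z(a(-1)\vac,t)$, $a\in\fg$. Indeed, suppose it holds for them, fix $a\in\fg$ and $n\geq 1$, and put
\begin{equation*}
C_y(t)=\Res_{s=y}(s-t)^{-n}a_y(s)\,ds:\ A\longrightarrow A\otimes\cO.
\end{equation*}
Define $B_{y,z}(t)$ by the same formula, but with $(s-t)^{-n}$ first expanded as a power series in the local coordinate of $t$ at $z$. The coefficients of this expansion lie in $\cO$ as functions of $s$, so $\varphi\circ\sum_yB_{y,z}(t)=0$. For $y\neq z$, the series $B_{y,z}(t)$ is the expansion of $C_y(t)$ at $z$, and it commutes with $Y_z(v,t)$. The iterate formula for vertex operators, transposed if $z=\infty$, reads
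\begin{equation*}
Y_z(a(-n)v,t)=B_{z,z}(t)Y_z(v,t)-Y_z(v,t)C_z(t).
\end{equation*}
Therefore
\begin{equation*}
\varphi(Y_z(a(-n)v,t)w)=-\varphi\Big(Y_z(v,t)\sum\nolimits_yC_y(t)w\Big).
\end{equation*}
Since $\sum_yC_y(t)w\in A\otimes\cO$ does not depend on $z$, we see that $(J_v)$ implies $(J_{a(-n)v})$. As $(J_\vac)$ is trivial, $(J_v)$ holds for all $v$.

The operators $\sum_z\Res_{t=z}f(t)a_z(t)\,dt$ define an action of the Lie algebra $\fg\otimes\cO$ on $A$, since the central terms cancel by the residue theorem. We have shown that intertwining maps are the invariant functionals. Now $\fg\otimes\cO$ is the direct sum of the subalgebras $\fg\otimes\CC[t^{\pm1}]$ and $\mathfrak{n}=\fg\otimes(t-1)^{-1}\CC[(t-1)^{-1}]$. The first preserves $A_0=N'\otimes M\otimes W$. The element $a\otimes(t-1)^{-n}$ acts as $a(-n)$ on $\cV_M$ plus operators on the other two factors, so filtering by degree in $\cV_M$ shows that $U(\mathfrak{n})\otimes A_0\rightarrow A$ is bijective. Hence $A$ is induced from $A_0$, and invariant functionals on $A$ restrict bijectively to $\fg\otimes\CC[t^{\pm1}]$-invariant functionals on $A_0$. These are the $\ghat$-homomorphisms $M(1)\otimes W\rightarrow\overline{N}$.
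\end{proof}

We now compute $\cV_M\tens W$ by the double dual construction of \cite{KL}; see also \cite[Theorem 3.2.1]{FM}.

\begin{prop}\label{prop:free}
If $W$ is free, then $\cV_M\tens W$ is free and $H(\cV_M\tens W)\cong M\otimes H(W)$.
\end{prop}
\begin{proof}
Let $I=M(1)\otimes W$ and $E=M\otimes W_0$. For $u\in U_n^-$, the vector $u(m\otimes w)$ equals $m\otimes uw$ plus terms $m'\otimes u'w$ with $u'$ of degree less than $n$. So $U^-\otimes E\rightarrow I$ is bijective.

Make the full dual $I^*$ a level-$k$ module by \eqref{eqn:contra}, and let $D_n\subseteq I^*$ be the annihilator of $U^-_{>n}E=U^-_{>n}I$. Then $D_n$ is finite dimensional, $D_n=0$ for $n<0$, and $D_0\cong E^*$ is the space of all vectors killed by $\ghat_+$. By the Poincar\'e-Birkhoff-Witt theorem, $a(-m)U^-_{>n-m}I\subseteq U^-_{>n}I$ for all $m\in\ZZ$, so $a(m)D_n\subseteq D_{n-m}$. Thus $D=\bigcup_nD_n$ is a smooth module. By \eqref{eqn:sugawara}, $L(0)$ preserves each $D_n$ and acts on $D_0$ as $\Omega/2\kappa$.

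The map $\lambda\mapsto(u\mapsto u\lambda)$ identifies $D_n/D_{n-1}$ with $\Hom_\CC(U_n^+,D_0)$, and $uL(0)\lambda=(L(0)+n)u\lambda$ for $u\in U^+_n$. So $L(0)$ has the same eigenvalues and multiplicities on $D_n/D_{n-1}$ as on $U_n^-\otimes E\subseteq\cV_E$. Hence $D$ is a grading-restricted generalized module with the graded dimension of $\cV_E$. Since $H(D')\cong D_0^*\cong E$, the contragredient $D'$ lies in $\KL$ and is free.

Finally, if $N$ is in $\KL$, each vector of $N'$ is killed by $U^+_{>n}$ for some $n$, so every homomorphism $N'\rightarrow I^*$ has image in $D$. Thus
\begin{equation*}
\Hom_{\ghat}(I,\overline{N})\cong\Hom_{\ghat}(N',I^*)=\Hom(N',D)\cong\Hom(D',N)
\end{equation*}
naturally in $N$. By Lemma \ref{lem:intw} and Yoneda's lemma, $\cV_M\tens W\cong D'$.
\end{proof}

For the rest of the paper, we abbreviate $X=\cV_2$ and $X^n=\cV_2^{\tens n}$. Proposition \ref{prop:free} and Lemma \ref{lem:free} give:

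\begin{cor}\label{cor:fusion}
The module $X^n$ is free, with $H(X^n)\cong M_2^{\otimes n}$. For $r\geq 2$ there is an exact sequence
\begin{equation}\label{eqn:fusion}
0\longrightarrow\cV_{r-1}\longrightarrow X\tens\cV_r\longrightarrow\cV_{r+1}\longrightarrow 0,
\end{equation}
in which $\cV_{r-1}$ is generated by $(X\tens\cV_r)_{[h_{r-1}]}\cong M_{r-1}$.
\end{cor}

\section{Rigidity of \texorpdfstring{$\cV_2$}{V2}}\label{sec:rigidity}

In this section we show that a self-braiding of the form of the Kauffman bracket forces rigidity, and then that the self-braiding of $\cV_2$ has this form.

\begin{lem}\label{lem:skein}
Let $Y$ be an object in a $\CC$-linear braided monoidal category with $\End(\vac)=\CC$ and $\End(Y)=\CC$. Suppose that
\begin{equation}\label{eqn:skein}
\cR_{Y,Y}=\alpha\cdot\Id+\alpha^{-1}\cdot\eta\circ\varepsilon
\end{equation}
for some $\eta:\vac\rightarrow Y\otimes Y$, $\varepsilon:Y\otimes Y\rightarrow\vac$, and $\alpha\in\CC^\times$. Assume that $\alpha^4\neq 1$, that $\Id_Y\otimes\eta\neq 0$, and that $\eta\circ\varepsilon$ is not invertible. Then $Y$ is self-dual with evaluation $\varepsilon$ and coevaluation $\eta$, and $\varepsilon\circ\eta=-\alpha^2-\alpha^{-2}$.
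\end{lem}
\begin{proof}
Put $R=\cR_{Y,Y}$. For $f=R,\eta,\varepsilon$, write $f_1=f\otimes\Id_Y$ and $f_2=\Id_Y\otimes f$. Consider the scalars
\begin{equation*}
d=\varepsilon\eta,\qquad z=\varepsilon_2\eta_1,\qquad z'=\varepsilon_1\eta_2.
\end{equation*}
The rigidity identities are $z=z'=1$. The hexagon axioms give $\cR_{Y\otimes Y,Y}=R_1R_2$ and $\cR_{Y,Y\otimes Y}=R_2R_1$, so by naturality of the braiding,
\begin{equation}\label{eqn:slide}
R_1R_2\,\eta_1=\eta_2,\qquad R_2R_1\,\eta_2=\eta_1.
\end{equation}

We claim that $\eta_1$ and $\eta_2$ are linearly independent. Both are non-zero by \eqref{eqn:slide}, so suppose $\eta_2=\lambda\eta_1$. Applying $f\mapsto(\varepsilon\otimes\Id_{Y\otimes Y})\circ(\Id_Y\otimes f)$ to both sides gives $\eta\varepsilon=\lambda z'\cdot\Id_{Y\otimes Y}$. As $\eta\varepsilon$ is not invertible, it is zero, and $R=\alpha\cdot\Id$. Then \eqref{eqn:slide} gives $\eta_2=\alpha^2\eta_1=\alpha^4\eta_2$, a contradiction.

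Now expand the first equation of \eqref{eqn:slide} using \eqref{eqn:skein}:
\begin{equation*}
\eta_2=R_1(\alpha\,\eta_1+\alpha^{-1}z\,\eta_2)=(\alpha^2+d+\alpha^{-2}zz')\,\eta_1+z\,\eta_2.
\end{equation*}
Thus $z=1$. The second equation gives $z'=1$ in the same way, and then the coefficient of $\eta_1$ above gives $d=-\alpha^2-\alpha^{-2}$.
\end{proof}

\begin{thm}\label{thm:rigid}
The module $X=\cV_2$ is rigid and self-dual, with intrinsic dimension $-\zeta-\zeta^{-1}$. Its self-braiding has the form \eqref{eqn:skein}, with $\alpha^2=\zeta$.
\end{thm}
\begin{proof}
The case $r=2$ of \eqref{eqn:fusion} is an exact sequence
\begin{equation*}
0\longrightarrow\cV_1\xrightarrow{\ \eta\ }X\tens X\longrightarrow\cV_3\longrightarrow 0.
\end{equation*}
The image of $\eta$ is generated by $(X\tens X)_{[0]}$, so $\cR_{X,X}$ preserves it and acts on $\cV_3$ by a scalar $\alpha$. By \eqref{eqn:balancing},
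\begin{equation*}
\alpha^2=e^{2\pi i(h_3-2h_2)}=\zeta,
\end{equation*}
and $\alpha^4\neq 1$ because $p\geq 2$. The map $\cR_{X,X}-\alpha\cdot\Id$ takes values in the image of the injection $\eta$, so it equals $\alpha^{-1}\eta\circ\varepsilon$ for a unique $\varepsilon:X\tens X\rightarrow\cV_1$.

The map $\eta\circ\varepsilon$ is not surjective. By right exactness, $\Id_X\tens\eta:X\rightarrow X^3$ has cokernel $X\tens\cV_3$. Proposition \ref{prop:free} gives $\dim H(X^3)=8$ and $\dim H(X\tens\cV_3)=6$, so $\Id_X\tens\eta\neq 0$. Now Lemma \ref{lem:skein} applies.
\end{proof}

In particular, the functor $X\tens\bullet$ is its own left and right adjoint, and so is exact.

\section{Projective objects in \texorpdfstring{$\KL$}{KLk(sl2)}}\label{sec:proj}

In this section we identify $\cP^k$ with $\cT_\zeta$, and then read off the structure of the indecomposable projective modules.

\subsection{Tilting modules for quantum \texorpdfstring{$\fsl_2$}{sl2}}\label{subsec:tilting}

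The Temperley-Lieb category $TL$ is the $\CC$-linear monoidal category freely generated by a self-dual object of intrinsic dimension $-\zeta-\zeta^{-1}$. Its objects are the integers $n\geq 0$. The crossingless matchings of $n$ points are a basis of $\Hom_{TL}(0,n)$, so
\begin{equation}\label{eqn:catalan}
\dim\Hom_{TL}(0,n)=\dim(M_2^{\otimes n})^{\fg};
\end{equation}
both sides are a Catalan number for even $n$ and zero for odd $n$. The category $\Cz$ is rigid, and $\cT_\zeta$ consists of the direct summands of finite direct sums of tensor powers of its standard object $\mathbf{X}$. We need three known facts.
\begin{enumerate}
\item[(T1)] The object $\mathbf{X}$ is self-dual of intrinsic dimension $-\zeta-\zeta^{-1}$, and the resulting functor $TL\rightarrow\cT_\zeta$ is fully faithful. Hence any self-dual object $Y$ of this dimension in a tensor category $\cC$ determines a tensor functor $\cT_\zeta\rightarrow\cC$, unique up to isomorphism, taking $\mathbf{X}$ to $Y$ and preserving evaluation and coevaluation (\cite[Theorem 2.4]{Os}; see also \cite{GN}).

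\item[(T2)] The indecomposable objects of $\cT_\zeta$ are self-dual modules $T_\lambda$, $\lambda\geq 0$, and $\mathbf{X}^{\otimes\lambda}$ is the direct sum of $T_\lambda$ and copies of $T_\mu$ with $\mu<\lambda$. The character of $T_{r-1}$ is that of $M_r$ if $r<p$ or $p\mid r$. It is that of $M_{np-j}\oplus M_{np+j}$ if $r=np+j$ with $n\geq 1$ and $1\leq j\leq p-1$ (\cite{An}, \cite[Proposition 2.20]{AT}).

\item[(T3)] The category $\Cz$ has enough projectives, and they are the finite direct sums of the $T_\lambda$ with $\lambda\geq p-1$ (\cite{APW, An}; see \cite{Ne} for roots of unity of arbitrary order).
\end{enumerate}

\subsection{The equivalence with tilting modules}

By (T1) and Theorem \ref{thm:rigid}, there is a tensor functor $\cG:\cT_\zeta\rightarrow\KL$ with $\cG(\mathbf{X})=X$. For $1\leq m\leq n-1$, let
\begin{equation*}
\eta_m=\Id_{X^{m-1}}\tens\eta\tens\Id_{X^{n-m-1}}:X^{n-2}\longrightarrow X^n,
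\end{equation*}
and let $\pi_n:X^n\rightarrow Q_n$ be the quotient by the sum of the images of these maps.

\begin{lem}\label{lem:cups}
For all $n\geq 0$, $Q_n\cong\cV_{n+1}$.
\end{lem}
\begin{proof}
This is clear for $n=0,1$, and we use induction for $n\geq 2$. The quotient of $X^n$ by the images of $\eta_2,\ldots,\eta_{n-1}$ is $X\tens Q_{n-1}$. So $Q_n$ is the cokernel of
\begin{equation*}
f=(\Id_X\tens\pi_{n-1})\circ\eta_1:X^{n-2}\longrightarrow X\tens Q_{n-1}\cong X\tens\cV_n.
\end{equation*}
Under self-duality of $X$, the map $f$ corresponds to $\pi_{n-1}$, so $f\neq 0$. Since $\eta_1\eta_m=\eta_{m+2}\eta_1$, it factors through $Q_{n-2}\cong\cV_{n-1}$. The image of a non-zero map $\cV_{n-1}\rightarrow X\tens\cV_n$ is generated by the simple $\fg$-module $(X\tens\cV_n)_{[h_{n-1}]}$. By Corollary \ref{cor:fusion}, the cokernel is $\cV_{n+1}$.
\end{proof}

\begin{thm}\label{thm:equiv}
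The functor $\cG$ is a monoidal equivalence from $\cT_\zeta$ to $\cP^k$. The category $\KL$ has enough projectives, and an object of it is rigid if and only if it is projective.
\end{thm}
\begin{proof}
Let $W$ be in $\KL$. Since $h_r>0$ for $r>1$, the composition factors show that $W$ has no negative conformal weights and that $\fg$ acts trivially on $W_{[0]}$. Hence
\begin{equation}\label{eqn:wt0}
\Hom(\cV_1,W)\cong W_{[0]},
\end{equation}
and this functor of $W$ is exact.

For $n\geq 1$, Lemma \ref{lem:cups} gives $(Q_n)_{[0]}=0$. By \eqref{eqn:wt0}, every map $\cV_1\rightarrow X^n$ is therefore a sum of maps $\eta_m\circ g$ with $g:\cV_1\rightarrow X^{n-2}$. By induction on $n$,
\begin{equation*}
\cG:\Hom(\vac,\mathbf{X}^{\otimes n})\longrightarrow\Hom(\cV_1,X^n)
\end{equation*}
is surjective. Both spaces have dimension $\dim(M_2^{\otimes n})^\fg$: the first by (T1) and \eqref{eqn:catalan}, and the second by \eqref{eqn:wt0} and Corollary \ref{cor:fusion}. So this map is bijective. Duality identifies $\Hom(\mathbf{X}^{\otimes m},\mathbf{X}^{\otimes n})$ with $\Hom(\vac,\mathbf{X}^{\otimes(m+n)})$, compatibly with $\cG$. Thus $\cG$ is fully faithful on tensor powers of $\mathbf{X}$, and hence on $\cT_\zeta$. Since idempotents split in $\cT_\zeta$, the essential image of $\cG$ consists of the summands of finite direct sums of the $X^n$. These objects are rigid because tilting modules are.

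If $W$ is rigid, then $\Hom(W,\bullet)\cong\Hom(\cV_1,\bullet\tens W^*)$ is right exact, so $W$ is projective. In particular $X^{r-1}$ is projective, and it surjects onto $\cL_r$ by Lemma \ref{lem:cups}. By induction on length, every object is a quotient of a finite direct sum of the $X^n$. So there are enough projectives, and every projective object lies in the essential image of $\cG$.
\end{proof}

Set $\cP_r=\cG(T_{r-1})$. This is a self-dual indecomposable projective module, so it has a unique simple quotient. By (T2), $X^{r-1}$ is the direct sum of $\cP_r$ and copies of $\cP_s$ with $s<r$. Since $X^{r-1}$ surjects onto $\cL_r$, induction on $r$ shows that $\cP_r$ is the projective cover of $\cL_r$.

\subsection{Properties of \texorpdfstring{$\cP_r$}{Pr}}

This subsection proves Theorem \ref{thm:intro_Pr}. It is not needed for Theorem \ref{thm:main}.

\begin{thm}\label{thm:Pr}
If $r<p$ or $p\mid r$, then $\cP_r\cong\cV_r$. For $n\geq 1$ and $1\leq j\leq p-1$, there is a non-split exact sequence
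\begin{equation*}
0\longrightarrow\cV_{np-j}\longrightarrow\cP_{np+j}\longrightarrow\cV_{np+j}\longrightarrow 0,
\end{equation*}
and $\cP_{np+j}$ is self-contragredient with Loewy diagram the diamond \eqref{eqn:loewy}.
\end{thm}
\begin{proof}
As a summand of $X^{r-1}$, the module $\cP_r$ is free. Since $H(X^{r-1})$ has the character of $\mathbf{X}^{\otimes(r-1)}$, induction on $r$ shows that $H(\cP_r)$ has the character of $T_{r-1}$. Now (T2) and Lemma \ref{lem:free} give the first assertion and the exact sequence, which does not split because $P=\cP_{np+j}$ is indecomposable.

The projective module $\cV_p$ is simple, hence self-contragredient, hence injective. The functor $X\tens\bullet$ preserves projective and injective objects because its adjoints are exact. So $X^{np+j-p}\tens\cV_p$ is projective and injective. It surjects onto $\cV_{np+j}$ by \eqref{eqn:fusion}, so it has $P$ as a summand, and $P$ is injective. By \eqref{eqn:length2}, $\cL_{np+j}\subseteq\cV_{np-j}\subseteq P$. Thus $P$ is the injective hull of $\cL_{np+j}$. The same is true of $P'$, so $P\cong P'$.

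Both the head and the socle of $P$ are therefore $\cL_{np+j}$. By \eqref{eqn:length2}, the module $\mathrm{Rad}\,P/\mathrm{Soc}\,P$ has the two non-isomorphic composition factors $\cL_{np-j}$ and $\cL_{(n+2)p-j}$. It is self-contragredient, so it is their direct sum. The four extensions in the diamond are non-split because the head and socle are simple.
\end{proof}

The characters of the $\fg$-modules $H(\cP_r)$ are linearly independent, so a projective module $P$ is determined by $H(P)$. Thus the decomposition of $X\tens\cP_r$ is given by the Clebsch-Gordan rule for $M_2\otimes H(\cP_r)$.

\begin{cor}\label{cor:split}
The sequence \eqref{eqn:fusion} splits if $p\nmid r$. If $p\mid r$, then $X\tens\cV_r\cong\cP_{r+1}$ is indecomposable.
\end{cor}
\begin{proof}
If $p\nmid r$, then $h_{r+1}-h_{r-1}=rq/p\notin\ZZ$, and the decomposition by conformal weights modulo $\ZZ$ splits the sequence. If $p\mid r$, then $X\tens\cV_r$ is projective with $H(X\tens\cV_r)\cong M_{r-1}\oplus M_{r+1}\cong H(\cP_{r+1})$.
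\end{proof}

\begin{thm}\label{thm:log}
For $n\geq 1$ and $1\leq j\leq p-1$, the operator $L(0)$ is not semisimple on $P=\cP_{np+j}$.
\end{thm}
\begin{proof}
Let $S=\cV_{np}$ and $\mu=\cR_{S,X}\circ\cR_{X,S}$. By Theorem \ref{thm:Pr}, the endomorphisms of $X\tens S\cong\cP_{np+1}$ are spanned by the identity and a map $\nu$ with image $\cL_{np+1}$ and $\nu^2=0$. By \eqref{eqn:balancing},
\begin{equation*}
\mu=c(\Id+b\nu),\qquad c=e^{2\pi i(h_{np+1}-h_2-h_{np})}=\zeta^{np-1},
\end{equation*}
for some $b\in\CC$. If $b=0$, the hexagon axioms show that the double braiding of $X\tens X$ with $S$ is the scalar $c^2=\zeta^{-2}\neq 1$. But by naturality it fixes the image of $\eta\tens\Id_S$, and this map is non-zero because it corresponds to $\Id_{X\tens S}$ under duality. Hence $b\neq 0$.

Let $Z=X^j\tens S$, and let $\End(Z)$ act on $\Hom(P,Z)$ by composition. By \eqref{eqn:length2}, $\cL_{np+j}$ is a composition factor of $\cV_s$ only for $s=np\pm j$. By \eqref{eqn:fusion}, $X^m\tens\cV_r$ is filtered by modules $\cV_s$ with $\vert s-r\vert\leq m$. For $j\geq 2$ it follows that $\Hom(P,X^{j-2}\tens S)=0$, so by \eqref{eqn:skein} the braiding of two adjacent factors $X$ acts on $\Hom(P,Z)$ as the scalar $\alpha$. By \eqref{eqn:balancing} and the hexagon axioms, $\theta_Z$ is a non-zero scalar times a product of such braidings and $j$ copies of $\Id_{X^{j-1}}\tens\mu$. So $\theta_Z$ acts on $\Hom(P,Z)$ as a non-zero multiple of $\Id+jb\,\widetilde{\nu}$, where $\widetilde{\nu}=\Id_{X^{j-1}}\tens\nu$.

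The image $X^{j-1}\tens\cL_{np+1}$ of $\widetilde{\nu}$ has $\cL_{np+j}$ as a composition factor. Indeed, it is the cokernel of a map $X^{j-1}\tens\cV_{(n+2)p-1}\rightarrow X^{j-1}\tens\cV_{np+1}$, and this factor occurs in the target but not in the source. Since $P$ is the projective cover of $\cL_{np+j}$, the nilpotent operator $\widetilde{\nu}$ is non-zero on $\Hom(P,Z)$. Thus $f\mapsto\theta_Z\circ f=f\circ\theta_P$ is not semisimple on $\Hom(P,Z)$, and so $\theta_P=e^{2\pi iL(0)}$ is not semisimple.
\end{proof}

\section{The universal property and the weak Kazhdan-Lusztig correspondence}\label{sec:univ}

In this section we pass from $\cP^k$ to the whole category and complete the proof of Theorem \ref{thm:main}.

\subsection{Tensor functors out of \texorpdfstring{$\KL$}{KLk(sl2)}}

\begin{thm}\label{thm:univ}
Let $\cC$ be a tensor category with right exact tensor product, and let $Y$ be a self-dual object of $\cC$ whose evaluation and coevaluation satisfy $\varepsilon_Y\circ\eta_Y=-\zeta-\zeta^{-1}$. Up to natural isomorphism, there is a unique right exact tensor functor $\cF:\KL\rightarrow\cC$ taking $(X,\varepsilon,\eta)$ to $(Y,\varepsilon_Y,\eta_Y)$.
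\end{thm}
\begin{proof}
By (T1) and Theorem \ref{thm:equiv}, such a tensor functor exists uniquely on $\cP^k$. We extend it in the standard way (see \cite{Fr}). Because there are enough projectives, a linear functor on $\cP^k$ has a right exact extension, unique up to isomorphism, which sends the cokernel of a map $f$ in $\cP^k$ to the cokernel of $\cF(f)$. Likewise, between two functors of several variables that are right exact in each variable, a natural transformation defined on projective objects extends uniquely to all objects.

Both $\cF(W_1)\otimes\cF(W_2)$ and $\cF(W_1\tens W_2)$ are right exact in each variable, so the natural isomorphism between them extends uniquely from $\cP^k$. Its compatibility with the associativity and unit isomorphisms holds on projective objects, hence everywhere by uniqueness.
\end{proof}

\subsection{The weak Kazhdan-Lusztig correspondence}

Take $\cC=\Cz$ and $Y=\mathbf{X}$ in Theorem \ref{thm:univ}. The resulting functor $\cF$ is the unique right exact tensor functor extending the inverse of $\cG$, and we identify $\cF(\cG(T))$ with $T$ for $T$ in $\cT_\zeta$.

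\begin{thm}\label{thm:weakKL}
The tensor functor $\cF:\KL\rightarrow\Cz$ is exact and essentially surjective. An object $W$ satisfies $\cF(W)=0$ if and only if it lies in $\KLs$, and a morphism $f$ satisfies $\cF(f)=0$ if and only if its image lies in $\KLs$. The functor $\cF$ is neither full nor faithful.
\end{thm}
\begin{proof}
Let $T$ be projective in $\Cz$. By (T3) it is a tilting module, and $\cF$ gives a map
\begin{equation}\label{eqn:adjunction}
\Hom(\cG(T),W)\longrightarrow\Hom(T,\cF(W)),
\end{equation}
natural in $W$. It is bijective for projective $W$ by Theorem \ref{thm:equiv}. Both sides are right exact in $W$, because $\cG(T)$ and $T$ are projective. Hence \eqref{eqn:adjunction} is bijective for all $W$. Its left side is exact in $W$, so $\Hom(T,\cF(\bullet))$ is exact for every projective $T$. As $\Cz$ has enough projectives, $\cF$ is exact.

Every object of $\Cz$ is the cokernel of a map $g$ between projective objects, and so is isomorphic to $\cF(\mathrm{Coker}\,\cG(g))$. Thus $\cF$ is essentially surjective.

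Let $\cJ\cong\cL_{2p-1}$ be the maximal ideal of $\cV_1$, with inclusion $\iota:\cJ\rightarrow\cV_1$. The map $\iota\tens\Id_W:\cJ\tens W\rightarrow W$ corresponds to the restriction of $Y_W$ to $\cJ$. So $W$ lies in $\KLs$ if and only if $\iota\tens\Id_W=0$. Since $\Hom(\cP_r,\cL_1)=0$ for $r\geq p$, (T3) and \eqref{eqn:adjunction} give $\cF(\cL_1)=0$. Hence $\cF(\iota)$ is an isomorphism, and so is $\cF(\iota\tens\Id_W)$ for every $W$. If $W$ lies in $\KLs$, this isomorphism is zero, so $\cF(W)=0$.

Conversely, suppose $\cF(W)=0$. The module $T_{2p-2}$ is projective and self-dual, and $T_{2p-2}\otimes\mathbf{X}^{\otimes n}$ is projective because $\Cz$ is rigid. So for all $n\geq 0$, \eqref{eqn:adjunction} gives
\begin{equation*}
\Hom(X^n,\cP_{2p-1}\tens W)\cong\Hom(\cP_{2p-1}\tens X^n,W)\cong\Hom(T_{2p-2}\otimes\mathbf{X}^{\otimes n},\cF(W))=0.
\end{equation*}
Every object is a quotient of a direct sum of the $X^n$, so $\cP_{2p-1}\tens W=0$. Its quotient $\cJ\tens W$ vanishes as well, and therefore $W$ lies in $\KLs$.

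The assertion about morphisms follows because exact functors preserve images. Finally, $\cF$ is not faithful because $\cF(\cL_1)=0$. It is not full because $\Hom(\cV_1,\cJ)=0$ by \eqref{eqn:wt0}, while $\cF(\cV_1)\cong\cF(\cJ)$ is non-zero.
\end{proof}

\begin{cor}
The subcategory $\KLs$ is a tensor ideal of $\KL$. It is a braided tensor subcategory with the different unit object $\cL_1$, and its inclusion is a lax monoidal functor.
\end{cor}
\begin{proof}
The objects annihilated by a tensor functor form a tensor ideal. Intertwining operators among $L_k(\fsl_2)$-modules are the same over $L_k(\fsl_2)$ as over $V^k(\fsl_2)$. So $\tens$ restricts to the tensor product of $L_k(\fsl_2)$-modules, with the same universal intertwining operators, and hence with the same associativity and braiding isomorphisms. The unit isomorphisms of both categories are given by the vertex operators $Y_W$, so they are compatible with the quotient map $\cV_1\rightarrow\cL_1$.
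\end{proof}

\end{document}
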